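\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\Gm{{\mathbb G}_m}
\def\NN{{\mathbf N}}
\def\OO{{\mathcal O}}
\def\Ker{\mathrm{Ker}}
\def\Ind{\mathrm{Ind}}
\def\Gal{\mathrm{Gal}}
\def\Nrd{\mathrm{Nrd}}
\def\JL{\mathrm{JL}}
\def\Gb{\overline G}
\def\Gt{\widetilde G}
\def\bs{\backslash}
\def\vf{\varphi}

\title[Central morphisms and the Hasse principle]
{Central morphisms, automorphic representations and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Main theorem}
Throughout, $F$ is a number field or a function field and $\A$ is its ad\`ele ring. We fix a morphism $f:H\to G$ of connected reductive $F$-groups which induces a central isogeny $H_{der}\to G_{der}$. Representations of $G(\A)$ are restricted to $H(\A)$ by composing with $f$. A discrete (resp.\ cuspidal) representation is an irreducible unitary representation occurring in the discrete (resp.\ cuspidal) automorphic spectrum.

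Labesse and Schwermer \cite[Thm.~1.1.1]{LS} have shown that the restriction of a cuspidal representation always has a cuspidal constituent and that, if $f$ is injective, every cuspidal representation of $H(\A)$ is obtained in this way. We look for the exact hypothesis under which the second statement holds. A constituent of a restriction is trivial on the kernel $\NN$ of $H(\A)\to G(\A)$, and locally there is no other constraint. Globally the answer is governed by the finite abelian group
$$\Delta(f)=\big(G(F)\cap f(H(\A))\big)\big/f(H(F)),$$
which measures the failure of the Hasse principle for the fibres of $f$.

\begin{theorem}\label{goal}
Consider the following assertions.
\begin{enumerate}
\item[(i)] The group $\Delta(f)$ is trivial.
\item[(ii)] Every discrete representation of $H(\A)$ trivial on $\NN$ appears in the restriction of a discrete representation of $G(\A)$.
\item[(iii)] Every cuspidal representation of $H(\A)$ trivial on $\NN$ appears in the restriction of a cuspidal representation of $G(\A)$.
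\end{enumerate}
For every $F$ and every $f$, assertions {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. All three are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ is a function field;
\item[(b)] $H$ is an inner form of a split group;
\item[(c)] $H$ is semisimple and simply connected, or its center $Z^H$ has $\Ker^1(F,Z^H)=1$;
\item[(d)] every isotropic simple factor of $H_{ad}$ is the Weil restriction of a group of inner type $A$ or of type $G_2$, $F_4$ or $E_8$.
\end{enumerate}
\end{theorem}

When $\Delta(f)\ne1$ we can still say which representations appear. Let $\Gamma$ be the inverse image of $G(F)$ in $H(\A)$.

\begin{theorem}\label{crit}
An irreducible unitary representation $\sigma$ of $H(\A)$ appears in the restriction of a discrete (resp.\ cuspidal) representation of $G(\A)$ if and only if some $G(\A)$-conjugate of $\sigma$ occurs in the discrete (resp.\ cuspidal) spectrum of $\Gamma\bs H(\A)$. One cannot in general take this conjugate to be $\sigma$, even if $\sigma$ is cuspidal.
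\end{theorem}

The case of a subgroup is also treated, over number fields, by Hiraga and Saito \cite[Chap.~4]{HS} and, under an extra condition, by Chenevier \cite[Appendix]{Ch}. Patrikis \cite{Pa} meets the Grunwald--Wang exception when prescribing the central character of an extension. For general $f$ it is proved in \cite[Thm.~5.2.2]{LS} that a cuspidal $\sigma$ which is itself realized on $\Gamma\bs H(\A)$ appears in a restriction. This already gives (i)$\Rightarrow$(iii). A failure of (iii) for a power map of $\Gm$ is noted there too.

Our main contribution is the necessity of (i), which is not formal. The group $\Delta(f)$ acts on the automorphic forms trivial on $\NN$, and it fixes those restricted from $G$. But a representation and its conjugates may occur with several characters of $\Delta(f)$. To exclude this we construct representations for which we control all the automorphic twists by \emph{non automorphic} characters. Such twists are responsible for Blasius's higher multiplicities for $SL(n)$ \cite{Bl}.

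We do not prove (iii)$\Rightarrow$(i) over number fields outside (b), (c) and (d); see \ref{misc} for what is missing. The endoscopic classification for unitary groups is used only when $F$ is a number field and $H$ has a factor of outer type $A_{n-1}$ with $8\mid n$. Its proof was completed in the recent preprints \cite{AGIKMS} and \cite{HD}.

\subsection{Organization of the paper}
Section \ref{obs} describes $\Delta(f)$. In Section \ref{mult} we extend the construction of \cite{LS} to discrete spectra twisted by a character of $G(F)$, and we introduce rigid representations. These are constructed in Section \ref{ff} for function fields and in Section \ref{nf} for number fields. The two theorems are proved in Section \ref{main}, which ends with examples.

\section{The obstruction group}\label{obs}

\subsection{Notation}
Representations and characters of ad\`elic groups are unitary. We write $Z^G$ for the schematic center of $G$ and $G_{sc}$ for the simply connected cover of $G_{der}$. For an $F$-algebra $R$ we let $G(R)'$ be the image of $G_{sc}(R)$ in $G(R)$. The groups $H$ and $G$ have the same adjoint group $\Gb$, and $f_0:H\to\Gb$ is the projection. Their commutator maps factor through an $F$-morphism $\Gb\times\Gb\to G_{sc}$. In particular $G(R)/G(R)'$ is abelian. The schematic kernel $N$ of $f$ lies in $Z^H$, and $\NN=N(\A)$. Note that
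$$\Delta(f)=\Gamma/\NN H(F).$$
We shall use two facts from \cite[3.3.3, 4.1.3, \S5.3]{LS}.

\smallskip\noindent(C1) The subgroups $f(H(\A))$ and $H^+=Z^G(\A)G(F)f(H(\A))$ are closed and invariant in $G(\A)$, and $H^+\bs G(\A)$ is compact.

\smallskip\noindent(C2) The restriction of an irreducible representation of $G(\A)$ is a direct sum of irreducible representations, which form one orbit under $G(\A)$. Every irreducible representation trivial on $\NN$ lies in such an orbit. Two representations with the same orbit differ by a character of $G(\A)/f(H(\A))$. The local orbits are finite, and almost all of them have exactly one unramified member.

\subsection{A cohomological description}
We use flat cohomology, and $\Ker^1$ denotes the set of classes that are trivial at every place.

\begin{lemma}\label{coh}
The group $\Delta(f)$ is isomorphic to the kernel of $\Ker^1(F,N)\to H^1(F,H)$. In particular it is finite.
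\end{lemma}

\begin{proof}
We may replace $G$ by its closed subgroup $H/N$. The coboundary then identifies $G(R)/f(H(R))$ with the kernel of $H^1(R,N)\to H^1(R,H)$ for $R=F$, for $R=F_v$ and, if $v$ is outside a finite set, for $R=\OO_v$. Over almost all $\OO_v$ the group $N$ is an extension of a finite flat group by a torus, so that $H^1(\OO_v,N)\to H^1(F_v,N)$ is injective. Hence an element of $G(F)$ lies in $f(H(\A))$ exactly when its class is everywhere locally trivial. The finiteness of $\Ker^1(F,N)$ is classical for number fields and is \cite[Thm.~1.3.3]{Con} for function fields.
\end{proof}

\subsection{Wang's classes}
In this subsection $F$ is a number field.

\begin{lemma}\label{wang}
If $\Gb$ is absolutely simple, then $\Gb(F)\cap\Gb(\A)'=\Gb(F)'$ unless $\Gb$ is of type $A_{n-1}$ with $8\mid n$.
\end{lemma}

\begin{proof}
Let $Z_p$ be the $p$-primary part of the center of $G_{sc}$, and let $\mathfrak g$ be the image of the Galois group in $\mathrm{Aut}(Z_p)$. By Chebotarev's theorem, $\Ker^1(F,Z_p)$ consists of classes in $H^1(\mathfrak g,Z_p)$ which vanish on all cyclic subgroups. It is thus trivial if the Sylow $p$-subgroups of $\mathrm{Aut}(Z_p)$ are cyclic. Since $Z_p$ is cyclic or is $(\mathbb Z/2)^2$, this holds unless $Z_p$ is cyclic of order divisible by $8$. Now apply Lemma \ref{coh}.
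\end{proof}

\begin{lemma}\label{split}
If $H$ is an inner form of a split group, every class in $\Delta(f_0)$ has a representative in $\Gb(F)$ whose components in the simple factors not of type $A$ are trivial.
\end{lemma}

\begin{proof}
We may assume $\Ker^1(F,Z^H)\ne1$. The Grunwald--Wang theorem \cite[Chap.~X, Thm.~1]{AT} then provides $s\ge2$ and $\alpha\in H^1(F,\mu_2)$ such that $\Ker^1(F,\mu_m)$ is generated by the image of $\alpha$ if $2^{s+1}\mid m$, and is trivial otherwise. So, for any split diagonalizable group $Z$, the group $\Ker^1(F,Z)$ consists of the $j_*\alpha$, where $j:\mu_2\to Z$ is such that $j(-1)$ is a $2^s$-th power in $Z(\overline F)$.

Let $H_1\subset H$ be generated by the radical and the simple factors of type $A$. Then $Z^H$ is generated by $Z^{H_1}$ and a group killed by $12$. If $j(-1)=z^{2^s}$ with $z\in Z^H(\overline F)$, then $j(-1)=z^{3\cdot2^s}$ is a $2^s$-th power in $Z^{H_1}(\overline F)$. Hence $\Ker^1(F,Z^{H_1})\to\Ker^1(F,Z^H)$ is onto. Finally $\Ker^1(F,H_1)=1$ by \cite[\S4.2]{Ko}, as the Galois action on the dual group is trivial. By Lemma \ref{coh}, all classes in $\Ker^1(F,Z^{H_1})$ come from $H_{1,ad}(F)$.
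\end{proof}

\section{Automorphic forms with a multiplier}\label{mult}

\subsection{Multipliers}\label{defs}
Let $\Theta(G)$ be the group of characters of the discrete group $G(F)/G(F)'$. Given $\theta\in\Theta(G)$ and a character $\omega$ of $Z^G(\A)$ equal to $\theta$ on $Z^G(F)$, we obtain a character $\omega\theta$ of $Z^+=Z^G(\A)G(F)$. We put
$$L^2(G,\theta,\omega)=\Ind_{Z^+}^{G(\A)}\,\omega\theta .$$
As $\theta$ is trivial on the unipotent radicals of parabolic subgroups, cuspidality has its usual meaning.

\begin{definition}
An irreducible representation $\pi$ of $G(\A)$ \emph{has multiplier} $\theta$ if it embeds in some $L^2(G,\theta,\omega)$. It is \emph{cuspidal with multiplier} $\theta$ if it embeds in the cuspidal subspace. It is \emph{rigid at} $\gamma\in G(F)$ if all its multipliers take the same value at $\gamma$.
\end{definition}

Twisting by a character $\mu$ of $G(\A)/G(\A)'$ multiplies all multipliers by $\mu\vert_{G(F)}$, and so preserves rigidity. The character $\mu$ itself has only one multiplier.

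If $G_{der}$ is simply connected, every $\theta$ is the restriction of a character of $D(\A)$, where $D=G/G_{der}$, because $D(F)$ is discrete in $D(\A)$. Hence, for any $G$, the space $L^2(G,\theta,\omega)$ is a twist of an ordinary automorphic space for a $z$-extension of $G$. In particular irreducible representations occur in it with finite multiplicity, and its cuspidal part is a direct sum of them.

\subsection{Restriction and induction}
A \emph{$\theta$-realization} of a representation of $H(\A)$ is a realization on functions which are square integrable modulo $Z^H(\A)H(F)$ and satisfy
$$\vf(ch)=\theta(f(c))\vf(h)\qquad\hbox{for }c\in\Gamma .$$

\begin{proposition}\label{res}
Let $\theta\in\Theta(G)$.
\begin{enumerate}
\item If $\pi$ has multiplier $\theta$, some constituent of its restriction has a $\theta$-realization.
\item If an irreducible $\sigma$ has a $\theta$-realization, it appears in the restriction of some $\pi$ with multiplier $\theta$.
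\end{enumerate}
The same holds with cuspidality imposed on both sides.
\end{proposition}

\begin{proof}
We begin as in \cite[\S5.1]{LS}. Let $Z_1=f^{-1}(Z^+)$, let $\omega_1$ be the pull-back of $\omega\theta$ to $Z_1$, and put $\rho^+=\Ind_{Z^+}^{H^+}\omega\theta$. Then
$$L^2(G,\theta,\omega)=\Ind_{H^+}^{G(\A)}\rho^+\qquad\hbox{and}\qquad \rho^+\vert_{H(\A)}=\rho_1:=\Ind_{Z_1}^{H(\A)}\omega_1 .$$
These identities respect cuspidality, since $f$ identifies the unipotent radicals. The restriction of $L^2(G,\theta,\omega)$ to $H(\A)$ is therefore the direct integral of the conjugates $\rho_1^g$ over $H^+\bs G(\A)$. An irreducible subrepresentation of a direct integral embeds in a set of fibres of positive measure. With (C2) this gives (1).

For (2), observe that the commutators of $Z_1$ lie in $H(F)'$. So $Z_1$ acts by commuting left translations on the space spanned by the $\theta$-realizations of $\sigma$. The subgroup $Z^H(\A)\Gamma$ acts by scalars, and it has finite index in $Z_1$ because $\Delta(f_0)$ is finite. Choose an eigencharacter $\omega_1$ of $Z_1$. It descends to $f(Z_1)$ and equals $\theta$ on $f(Z_1)\cap G(F)=f(\Gamma)$. The two characters thus define a character of $f(Z_1)G(F)$. This group is closed in $Z^+$, since $Z^H(\A)/Z^H(F)$ has closed image in $Z^G(\A)/Z^G(F)$. As $Z^+/G(F)'$ is abelian, our character extends to a character $\omega\theta$ of $Z^+$.

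Now $\sigma$ embeds in $\rho_1$. Let $V$ be the sum of the isotypic components of the conjugates of $\sigma$ in $\rho_1$ (resp.\ in its cuspidal part). It is stable under $H^+$. Each conjugate has finite multiplicity, and by (C2) only finitely many of them have a vector fixed by a given open compact subgroup of the finite ad\`eles. So $V$ and its conjugates are admissible representations of $H(\A)$.

Let $\mathbf K$ be a maximal compact subgroup of $G(\A)$ containing the image of a maximal compact subgroup of $H(\A)$. Then $H^+\mathbf K$ is open of finite index. Hence the restriction of $\Ind_{H^+}^{G(\A)}V$ to $\mathbf K$ is a finite sum of representations $\Ind_{\mathbf K\cap H^+}^{\mathbf K}V^g$. By Frobenius reciprocity for compact groups $\Ind_{H^+}^{G(\A)}V$ is admissible, hence a direct sum of irreducible representations. By the argument for (1) each of them contains a conjugate of $\sigma$, and so contains $\sigma$.
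\end{proof}

\subsection{Poincar\'e series}
For a continuous function $\vf$ on $G(\A)$ which transforms by $\omega$ and has compact support modulo the center, put
$$P\vf(g)=\sum_{\gamma\in Z^G(F)\bs G(F)}\theta(\gamma)^{-1}\vf(\gamma g).$$
This lies in $L^2(G,\theta,\omega)$. It is cuspidal if $\vf=\vf_w\vf^w$ with $\vf_w$ a supercuspidal coefficient. Recall that a split group over a non archimedean local field has supercuspidal representations, for instance of depth zero.

\begin{lemma}\label{exist}
For every $\theta\in\Theta(G)$ there is a cuspidal representation with multiplier $\theta$.
\end{lemma}

\begin{proof}
Choose $\omega$, and a finite place $w$ at which $G$ is split and $\omega$ is unramified. Let $\vf_w$ be a supercuspidal coefficient of $\Gb(F_w)$ multiplied by an unramified character of $G(F_w)$ extending $\omega_w$. We may assume $\vf(1)=1$, and we take the support of $\vf^w$ so small that the support of $\vf$ meets $G(F)$ only in $Z^G(F)$. Then $P\vf(1)=1$.
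\end{proof}

For $v$ finite let $\Omega_v$ be the component of the Bernstein variety of $\Gb(F_v)$ containing the cuspidal support of the trivial representation. We give it the complex topology. The idea of inserting the Bernstein center in a Poincar\'e series is taken from Beuzart-Plessis's appendix to \cite{GHS}.

\begin{lemma}\label{poinc}
Let $F$ be a function field, $\theta\in\Theta(\Gb)$, and $\Pi_w$ a supercuspidal representation of $\Gb(F_w)$. Let $S$ be a finite set of places, not containing $w$, such that $\Gb$ has a reductive model outside $S\cup\{w\}$. For $v\in S$ let $U_v\subset\Omega_v$ be a neighbourhood of the cuspidal support of a tempered representation. Then $\Pi_w$ is the component of a cuspidal $\Pi$ with multiplier $\theta$, whose cuspidal support lies in $U_v$ for $v\in S$ and in $\Omega_v$ for all $v\ne w$.
\end{lemma}

\begin{proof}
Put $G_S=\prod_{v\in S}\Gb(F_v)$ and let $\pi_S$ be the product of the given tempered representations. Choose regular functions $z_i$ which embed $\Omega_S=\prod_{v\in S}\Omega_v$ in an affine space and send $\pi_S$ to the origin. Let $e$ be the idempotent of $\Omega_S$ in the Bernstein center, and put $z=\varepsilon e-\sum z_i^*z_i$. For small $\varepsilon>0$ this element is positive on $\pi_S$, and it is $\le0$ on every irreducible unitary representation with cuspidal support outside $\prod U_v$.

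Let $h=z*e_J$, where $e_J$ is the idempotent of an open compact subgroup fixing a non zero vector of $\pi_S$. As $\pi_S$ is weakly contained in $L^2(G_S)$, there is $\vf_S\in C_c^\infty(G_S)$ with $\langle R(h)\vf_S,\vf_S\rangle>0$. Let $\vf_w\ne0$ be a coefficient of $\Pi_w$, and let $\vf_v$ be the characteristic function of $\Gb(\OO_v)$ at the other places. Then
$$\langle R(h)P\vf,P\vf\rangle=\sum_{\gamma\in\Gb(F)}\theta(\gamma)^{-1}\int_{\Gb(\A)}(R(h)\vf)(\gamma g)\,\overline{\vf(g)}\,dg ,$$
and the integrand vanishes identically for $\gamma$ outside a finite set.

For each $\gamma\ne1$ in this set choose a new place $v$ at which $\Gb$ is split and $\gamma$ has non trivial reduction. The Borel subgroups of a split adjoint group over a finite field have trivial intersection. So some Iwahori subgroup of $\Gb(\OO_v)$ does not contain $\gamma$, and we replace $\vf_v$ by its characteristic function. Now only $\gamma=1$ contributes, and the sum is positive. Hence $z$ is positive on some irreducible cuspidal subspace $\Pi$ on which $P\vf$ has non zero projection. This $\Pi$ has the given component at $w$, and has Iwahori fixed vectors outside $S\cup\{w\}$.
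\end{proof}

\section{Rigid representations: the case of function fields}\label{ff}

In this section $F$ is a function field. We fix a $z$-extension $1\to Z\to\Gt\to\Gb\to1$. Thus $Z$ is an induced torus and $\Gt_{der}$ is simply connected. We put $D=\Gt/\Gt_{der}$ and regard representations of $\Gb$ as representations of $\Gt$. Let $\check G$ be the dual group of $\Gt$, with pinned maximal torus $\check T$ and center $\check D$. A bar on an element or on a parameter means reduction modulo $\check D$. We fix a finite Galois extension $E/F$ which splits $Z$ and a maximal torus $T^H$ of $H$. We identify $\overline\Q_\ell$ with $\mathbb C$.

\subsection{Parameters}
We need the following results.

\smallskip\noindent(L1) Each irreducible smooth representation of a reductive group over $F_v$ has a semisimple parameter, defined on the Weil group $W_v$. It is compatible with twists, parabolic induction, products, Weil restriction and morphisms inducing an isomorphism of adjoint groups, and it is the usual one for $GL(n)$ \cite[Thm.~I.9.6]{FS}. It is also compatible with the Jacquet--Langlands correspondence \cite[Thm.~D]{LH}.

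\smallskip\noindent(L2) A cuspidal representation $\pi$ of $\Gt(\A)$ with central character of finite order has at least one continuous semisimple $\ell$-adic parameter $\phi:\Gal_F\to\check G\rtimes\Gal(E/F)$, unramified almost everywhere \cite[Thm.~12.3]{VLa}. For every $v$ the semisimplification of $\phi\vert_{W_v}$ is the parameter of $\pi_v$ \cite[Thm.~A]{LH}.

\smallskip
Let $M$ be a minimal Levi subgroup of $\Gb$ over $F_v$. Its adjoint group is a product of Weil restrictions of projective groups of division algebras. So (L1) determines the parameter of its trivial representation, and shows that a representation with cuspidal support in $\Omega_v$ has parameter
$$y\mapsto t^{\deg y}\rtimes y,\qquad t=t_Mz\in\check T^{W_v}.\leqno(\star)$$
Here $t_M$ is the value at $q_v^{1/2}$ of the sum of the positive coroots of $\check M$, and $z$, in the neutral component of $Z(\check M)^{W_v}$, corresponds to the inducing unramified character. We define an open subset $U_v^{St}\subset\Omega_v$ by asking that $t$ can be chosen with
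$$\big\vert\log_{q_v}\vert\alpha(t)\vert-\mathrm{ht}(\alpha)\big\vert<1/4\qquad\hbox{for all roots $\alpha$ of $\check G$}.$$
It contains the cuspidal support of the Steinberg representation.

For a representation $\Pi_v$ of $\Gb(F_v)$, let $X(\Pi_v)$ be the group of characters of $D(F_v)$ such that twisting by them does not change the parameter of $\Pi_v$.

\begin{lemma}\label{self}
If the cuspidal support of $\Pi_v$ lies in $U_v^{St}$, then $X(\Pi_v)=1$. If it lies in $\Omega_v$ and $v$ is unramified in $E$, the elements of $X(\Pi_v)$ are unramified.
\end{lemma}

\begin{proof}
An element of $X(\Pi_v)$ is given by a cocycle $b:W_v\to\check D$ such that
$$g\,t^{\deg y}\,y(g)^{-1}=b(y)\,t^{\deg y}$$
for some $g\in\check G$. Taking $y$ in the inertia group gives the second assertion.

For the first, take $y$ of non zero degree acting trivially on $\check G$. Since $\log\vert t\vert$ is regular, the centralizer of $\bar t^{\,\deg y}$ in $\check G_{ad}$ is $\check T_{ad}$. So $g\in\check T$, and $b(y)=g\,y(g)^{-1}$ for all $y$. Thus $\bar g\in\check T_{ad}^{W_v}$. This group is connected because $W_v$ permutes the simple roots. Hence $g\in\check D\cdot\check T^{W_v}$ and $b$ is a coboundary.
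\end{proof}

\subsection{Parameters with dense image}

\begin{lemma}\label{Y}
There is a proper Zariski closed subset $Y\subset\check T_{ad}$ with the following property. Let $J\subset\check G_{ad}$ be a reductive subgroup which contains a conjugate of an element of $\check T_{ad}\smallsetminus Y$, and whose Lie algebra contains a regular nilpotent element. Then $J=\check G_{ad}$.
\end{lemma}

\begin{proof}
Let $J$ be a proper reductive subgroup whose Lie algebra contains a regular nilpotent element. This Lie algebra contains a principal $\mathfrak{sl}_2$, so $J^0$ has trivial centralizer. Hence $J^0$ is semisimple and has finite index in its normalizer. It is not of maximal rank, since such a subgroup is the connected centralizer of its center (Borel--de Siebenthal). Connected semisimple subgroups fall into finitely many conjugacy classes. So there are an integer $m\ge1$ and finitely many proper subtori of $\check T_{ad}$, independent of $J$, such that $t^m$ lies in one of them whenever $t\in\check T_{ad}$ has a conjugate in $J$. This condition defines $Y$.
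\end{proof}

For $v$ split completely in $E$, let $U_v^{0}\subset\Omega_v$ be the open set defined by $\bar t\notin Y$ and $\big\vert\log_{q_v}\vert\alpha(t)\vert\big\vert<1/4$ for all $\alpha$. It contains tempered points, as the unitary points of a torus are Zariski dense. The use of purity in the next proof is modelled on \cite{GHS}.

\begin{lemma}\label{dense}
Let $\pi$ and $\phi$ be as in {\rm(L2)}, and let $v_1,v_2$ split completely in $E$. Assume that $\pi_{v_1}$ and $\pi_{v_2}$ are twists of representations with cuspidal support in $U_{v_1}^{St}$ and $U_{v_2}^0$ respectively. Then $\bar\phi(\Gal_E)$ is Zariski dense in $\check G_{ad}$.
\end{lemma}

\begin{proof}
The Zariski closure $J$ is reductive. Each irreducible constituent of the representation of $\Gal_E$ on $\mathrm{Lie}\,\check G_{ad}$ is pure of some real weight $\beta$, by \cite[Thm.~VII.6]{LLa} applied after a twist. Looking at $v_2$ we find $\vert\beta\vert<1/2$.

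Let $n\in\mathrm{Lie}\,J$ be the monodromy operator at a place above $v_1$. By \cite[1.8.4]{De}, the $i$-th graded piece of the monodromy filtration of a constituent has weight $\beta+i$. Let $r$ be the rank of $\check G_{ad}$. The weights at $v_1$ are $0$, taken $r$ times, and numbers at distance less than $1/2$ from the $2\,\mathrm{ht}(\alpha)$. So the integers $i$ are exactly $0$, taken $r$ times, and the $2\,\mathrm{ht}(\alpha)$. Hence the kernel of $\mathrm{ad}\,n$ has dimension $r$, and Lemma \ref{Y} applies.
\end{proof}

\begin{lemma}\label{conj}
Let $\pi_1,\pi_2$ satisfy the hypotheses of Lemma \ref{dense}, with $\pi_2\simeq\pi_1\otimes\mu$ for a character $\mu$ of $D(\A)$. Then there is a character $\nu$ of $D(\A)/D(F)$ such that $\pi_{2,v}$ and $\pi_{1,v}\otimes\nu_v$ have the same parameter for every $v$.
\end{lemma}

\begin{proof}
Let $\phi_1,\phi_2$ be global parameters, and let $J$ be the Zariski closure of $(\bar\phi_1,\bar\phi_2)(\Gal_E)$. It projects onto both factors $\check G_{ad}$. By Chebotarev's theorem, the two components of an element of $J$ have conjugate semisimple parts. The kernel of each projection is thus an invariant subgroup of $\check G_{ad}$ made of unipotent elements, and is trivial. So $J$ is the graph of an automorphism. This automorphism fixes every semisimple class, hence is inner.

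We may therefore assume $\bar\phi_1=\bar\phi_2$ on $\Gal_E$. For $y\in\Gal_F$, the element $\bar\phi_1(y)^{-1}\bar\phi_2(y)$ of $\check G_{ad}$ centralizes $\bar\phi_1(\Gal_E)$, so it is trivial. Thus $\phi_2=a\phi_1$ for a continuous cocycle $a$ with values in $\check D$. The image of $a$ under the isogeny $\check D\to\check Z$ corresponds to the ratio of the central characters, which has finite order. Hence $a$ takes finitely many values. Take for $\nu$ the automorphic character attached to $a$ by the Langlands correspondence for tori, and apply (L2).
\end{proof}

\subsection{The construction}

\begin{proposition}\label{rigff}
Every class in $\Delta(f_0)$ has a representative $\gamma\in\Gb(F)$ such that, for every $\theta\in\Theta(\Gb)$, some cuspidal representation with multiplier $\theta$ is rigid at $\gamma$.
\end{proposition}

\begin{proof}
Choose $w$ split completely in $E$ and a supercuspidal $\Pi_w$. The elements of $X(\Pi_w)$ correspond to homomorphisms from $W_w$ to the finite kernel of $\check D\to\check Z$. These are trivial on the open subgroup of inertia on which the parameter of $\Pi_w$ is trivial. So $X(\Pi_w)$ is a finite group of characters of $\Gb(F_w)/\Gb(F_w)'$.

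We have $H(F_w)=T^H(F_w)H(F_w)'$. Moreover $T^H(F)$ is dense in $T^H(F_w)$, by weak approximation over $E$ and surjectivity of the norm at $w$. Since the given class is contained in $f_0(H(F_w))$, it has a representative $\gamma$ killed by $X(\Pi_w)$. Let $x\in D(F)$ be the image of a lift of $\gamma$ to $\Gt(F)$.

Choose a finite set $S_0$ of places, not containing $w$, such that outside $S_0\cup\{w\}$ the group $\Gb$ has a reductive model, $E$ is unramified and $x\in D(\OO_v)$. We may assume that some $v_1\in S_0$ splits completely in $E$. Let $v_2\notin S_0\cup\{w\}$ be another such place. Apply Lemma \ref{poinc} with $U_v=U_v^{St}$ for $v\in S_0$ and $U_{v_2}=U_{v_2}^0$. We claim that the resulting $\Pi$ is rigid at $\gamma$.

Let $\theta_1,\theta_2$ be multipliers of $\Pi$, and extend them to characters $\xi_1,\xi_2$ of $D(\A)$ as in \ref{defs}. The restriction of $\xi_i$ to $Z(\A)$ is automorphic. After multiplying $\xi_i$ by a character of $D(\A)/D(\A)^1$, we may assume that this restriction has finite order. The representations $\pi_i=\Pi\otimes\xi_i^{-1}$ are discrete, hence cuspidal because of their component at $w$. Lemma \ref{conj} yields an automorphic $\nu$ such that $\epsilon=\xi_1\xi_2^{-1}\nu^{-1}$ satisfies $\epsilon_v\in X(\Pi_v)$ for all $v$. Now $\epsilon_v(x)=1$ for all $v$: at $w$ by the choice of $\gamma$, and elsewhere by Lemma \ref{self}. Hence $\theta_1(\gamma)/\theta_2(\gamma)=\epsilon(x)\nu(x)=1$.
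\end{proof}

\section{Rigid representations: the case of number fields}\label{nf}

Now $F$ is a number field, and $C_F$ is its id\`ele class group. We use two standard principles.

\smallskip\noindent(D) Let $r$ be a finite dimensional unitary representation of the Weil group $W_F$. A closed, conjugation invariant condition satisfied by almost all $r(\mathrm{Frob}_v)$ is satisfied on $r(W_F)$. This is the Hecke--Chebotarev density theorem.

\smallskip\noindent(A) Let $T$ be a torus, $S$ a finite set of places containing the archimedean ones, and $q\notin S$. The characters of $T(\A)/T(F)$ unramified outside $S\cup\{q\}$ are dense in the dual of $T(F_S)$. Indeed $T(F_S)$ injects into the quotient of $T(\A)/T(F)$ by the maximal compact subgroup away from $S\cup\{q\}$.

\subsection{Twists of monomial representations}
Let $L/K$ be a cyclic extension of number fields of degree $m\ge2$, defined by a character $\kappa$ of $C_K$. For a character $\lambda$ of $C_L$ let $I(\lambda)$ be the representation of $GL_m(\A_K)$ obtained by automorphic induction. Its central character is $\kappa^{m(m-1)/2}\lambda\vert_{C_K}$. It is cuspidal when the conjugates of $\lambda$ are distinct, and every cuspidal representation invariant under twisting by $\kappa$ is of this form (\cite[Chap.~3]{AC}, \cite{He}).

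We say that $\lambda$ is \emph{in general position} if the $m(m-1)$ characters $\lambda^s/\lambda^t$, for $s\ne t$ in $\Gal(L/K)$, take distinct values at some $y_0\in C_L$. These values are then different from $1$. The next lemma says that this rules out the phenomenon found in \cite{Bl}.

\begin{lemma}\label{mono}
Let $\lambda$ be in general position and put $\tau=I(\lambda)$. Let $\tau'$ be an isobaric automorphic representation such that $\tau'_v$ is a twist of $\tau_v$ by a unitary character for almost all $v$. Then $\tau'\simeq\tau\otimes\nu$ for a character $\nu$ of $C_K$.
\end{lemma}

\begin{proof}
The cuspidal summands of $\tau'$ are unitary, and $L^S(s,\tau'\times\tau'^\vee)=L^S(s,\tau\times\tau^\vee)$ has a simple pole at $s=1$. So $\tau'$ is cuspidal. It is invariant under $\kappa$ by strong multiplicity one, so $\tau'=I(\lambda')$.

By (D), for each $y\in C_L$ the families $(\lambda'^s(y))_s$ and $(\lambda^s(y))_s$ agree up to a permutation and a scalar of modulus one. Hence $\sum_{s,t}\lambda'^s/\lambda'^t=\sum_{s,t}\lambda^s/\lambda^t$, and the same characters occur on both sides. Evaluating at $y_0$ we obtain a permutation $p$ such that
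$$\lambda'^s/\lambda'^t=\lambda^{p(s)}/\lambda^{p(t)}\qquad\hbox{for all }s,t.$$
After replacing $\lambda'$ by a conjugate we have $p(1)=1$. For $s\ne1$ and any $t$,
$$\lambda^{p(st)}/\lambda^{p(t)}=(\lambda'^s/\lambda')^t=\lambda^{p(s)t}/\lambda^t ,$$
which forces $p(t)=t$. So $\lambda'/\lambda$ is Galois invariant, hence of the form $\nu\circ N_{L/K}$.
\end{proof}

General position can be secured at any finite place which splits completely in $L$. It is implied by an open condition on the $m$ local characters, and this condition can be met by an arbitrarily small unramified twist which keeps their product fixed.

\subsection{Inner forms of $GL(n)$}\label{inner}
Let $B$ be a central simple $F$-algebra of degree $n=md$ and index $d$, and let $\Gb=PGL_1(B)$. Characters of $\A^\times$ are viewed on $B^\times(\A)$ through the reduced norm. Any $\theta\in\Theta(\Gb)$ is the restriction of such a character $\xi$, and $\xi^n$ is then automorphic. A representation $\Pi$ has multiplier $\theta$ exactly when $\Pi\otimes\xi^{-1}$ is discrete.

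The discrete representations of $GL_n(\A)$ are the Speh representations $\tau[k]$, with $\tau$ cuspidal on $GL_{n/k}(\A)$ \cite{MW}. By \cite[\S18]{BR} there is an injection $\JL$ from the discrete representations of $B^\times(\A)$ to those of $GL_n(\A)$, compatible with the local transfers. Its image consists of the representations which transfer at every place. Moreover $\JL^{-1}(\tau[k])$ is cuspidal if $k$ is the least integer for which $\tau[k]$ is everywhere compatible with the local indices of $B$.

\begin{proposition}\label{riginner}
For every $\gamma\in\Gb(F)$ there is a cuspidal representation of $\Gb(\A)$ which is rigid at $\gamma$.
\end{proposition}

\begin{proof}
If $m=1$, take the trivial representation. Assume $m\ge2$, and let $x$ be the reduced norm of a lift of $\gamma$. Let $S$ be a finite set containing the archimedean places, the places where $B$ ramifies and some finite place. We take it so large that $\OO_S$ is principal and $x\in\OO_S^\times$.

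Let $q\notin S$ be a place prime to $2n$ which splits completely in the field generated by all $2n$-th roots of $S$-units. Then $x$ is an $n$-th power in $F_q$. Also, the multiplicative group of the residue field at $q$ has a character of order $2m$ trivial on $\OO_S^\times$. This defines a character $\kappa_0$ of $C_F$ of order $2m$, trivial at $S$ and unramified outside $q$. Let $L/F$ be the cyclic extension of degree $m$ defined by $\kappa=\kappa_0^2$.

By (A) there is a character $\lambda$ of $C_L/C_F$, in general position and unramified outside $S\cup\{q\}$, whose components $\chi_1,\dots,\chi_m$ above each $v\in S$ satisfy $\sum\chi_i(x)\ne0$. Put $\tau=I(\lambda)$. For $v\in S$ the representation $\tau[k]_v$ is induced from the characters $\chi_i\circ\det$ of $GL_k(F_v)$. It transfers exactly when the local index divides $k$. Hence $\pi=\JL^{-1}(\tau[d])$ exists and is cuspidal, and for $v\in S$ its component is induced from the $\chi_i\circ\Nrd$. The twist $\Pi=\pi\otimes\kappa_0^{1-m}$ has trivial central character.

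It remains to show that $\mu(x)=1$ whenever $\pi\otimes\mu$ is discrete. Comparing exponents at the unramified places gives $\JL(\pi\otimes\mu)=\tau'[d]$, with $\tau'_v\simeq\tau_v\otimes\mu_v$ for almost all $v$. By Lemma \ref{mono} and the injectivity of $\JL$, we get $\pi\otimes\mu\simeq\pi\otimes\nu$ with $\nu$ automorphic. So $\epsilon=\mu\nu^{-1}$ fixes $\pi$, and $\epsilon^n=1$.

We check that $\epsilon_v(x)=1$ at every place. For $v\in S$, multiplication by $\epsilon_v(x)$ permutes the $\chi_i(x)$, whose sum is not zero. At $q$ the element $x$ is an $n$-th power. Elsewhere $\pi_v$ is unramified, hence so is $\epsilon_v$, and $x$ is a unit. Thus $\mu(x)=\epsilon(x)\nu(x)=1$.
\end{proof}

\subsection{Unitary groups}
Let $K/F$ be a quadratic extension, $n$ an even integer, and $U$ an inner form of the quasi-split unitary group in $n$ variables. We identify its center and its cocenter with $U_1$. We need two consequences of the endoscopic classification.

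\smallskip\noindent(U1) Every discrete representation of $U(\A)$ has a weak base change, which is an isobaric automorphic representation of $GL_n(\A_K)$ \cite{Sh}.

\smallskip\noindent(U2) Let $\tau$ be a conjugate symplectic, everywhere tempered, cuspidal representation of $GL_n(\A_K)$, whose local parameters are all relevant for $U$. Then $\tau$ is the weak base change of a cuspidal representation of $U(\A)$.

\smallskip
For groups of hermitian spaces, (U2) is contained in \cite[Thm.~1.7.1]{KMSW}. For the other inner forms one argues as follows. The parameter $\psi$ defined by $\tau$ is simple, so it factors through no proper Levi subgroup and no proper endoscopic group. By the stabilization and the stable multiplicity formula (\cite[\S3.3]{KMSW}, \cite[Thm.~5.1.2]{Mok}), the trace of $\otimes h_v$ on the $\psi$-part of the discrete spectrum is $\prod h_v^*(\psi_v)$, where $h_v^*$ is a transfer to the quasi-split form. The tempered case of \cite[Thm.~1.6.1]{KMSW} is proved there for all local inner forms. It shows that $h_v\mapsto h_v^*(\psi_v)$ is a non zero multiple of the sum of the characters of a non empty tempered packet. So the $\psi$-part is non zero and tempered, hence cuspidal \cite{Wa}.

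\begin{lemma}\label{unit}
Let $\omega$ be a character of $U_1(\A)/U_1(F)$. There is a cuspidal representation $\pi$ of $U(\A)$, with central character $\omega$, which has the following property. Let $\mu$ be a character of $U_1(\A)$, and let $\pi'$ be a discrete representation with $\pi'_v\simeq\pi_v\otimes\mu_v$ for almost all $v$. Then the central character of $\pi'$ is $\omega\nu_0^n$ with $\nu_0$ automorphic.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of places at which $U$ is not quasi-split. By \cite[Chap.~X]{AT} there is a cyclic extension $L_0/F$ of degree $n$, not containing $K$, with the following behaviour at $v\in\Sigma$. If $v$ splits in $K$, the local degree is $n$ for $v$ finite and $2$ for $v$ real. Otherwise $v$ splits completely in $L_0$. Let $\kappa$ be a character of $C_F$ defining $L_0$, put $L=L_0K$, and let $s$ generate $\Gal(L/K)=\Gal(L_0/F)$.

Consider the characters $\lambda$ of $C_L$ which restrict on $C_{L_0}$ to the quadratic character of $L/L_0$, and for which $I(\lambda)$ has central character $z\mapsto\omega(z/\bar z)$. They exist, because the characters so prescribed on $C_{L_0}$ and on $C_K$ are both trivial on $C_{L_0}\cap C_K=C_F$. Apply (A) to the quotient of $R_{L/F}\Gm$ by $R_{L_0/F}\Gm\cdot R_{K/F}\Gm$. We may then assume the following.
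\begin{enumerate}
\item Above each $v\in\Sigma$ which splits in $K$, no component of $\lambda$ is fixed by a non trivial element of its decomposition group.
\item Above each other $v\in\Sigma$, the $n$ components of $\lambda$ are distinct.
\item The character $\lambda$ is in general position, and the square of $\Lambda=\prod_{i=0}^{n-1}(\lambda^{s^i})^{(-1)^i}$ is not trivial.
\end{enumerate}
The last condition is imposed at a place split completely in $L$. The representation $\tau=I(\lambda)$ is conjugate symplectic because $\lambda$ is, and its local parameters are relevant by (1) and (2). Let $\pi$ be given by (U2).

By (U1) and Lemma \ref{mono}, the weak base change of $\pi'$ is $\tau\otimes\nu$ for a character $\nu$ of $C_K$. Put $\beta=\nu\vert_{C_F}$ and $\phi=\Ind_{W_L}^{W_K}\lambda$. For $y\in W_F\smallsetminus W_K$ we have $\nu(y^2)=\beta(y)$. Since $\mu_v=1$ at almost all inert places, (D) shows that
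$$\beta(y)\phi(y^2)\ \hbox{ is conjugate to }\ \phi(y^2)\qquad\hbox{for all }y\in W_F\smallsetminus W_K .$$
If $y\in W_{L_0}\smallsetminus W_L$, then $\phi(y^2)=-1$ and so $\beta(y)=1$. These elements generate $W_{L_0}$. Hence $\beta=\kappa^j$ for some $j$.

Next take $y\notin W_K$ with image $s$ in $\Gal(L_0/F)$. Then $y^n\in W_L$, and $(-1)^j\phi(y^n)$ is conjugate to $\phi(y^n)$. The eigenvalues of $\phi(y^n)$ are $t=\lambda(y^n)$ and $t^{-1}$, each taken $n/2$ times. Multiplying $y$ by an element of $W_L$ multiplies $t$ by an arbitrary value of $\Lambda$. By (3) we can arrange $t+t^{-1}\ne0$, so $j$ is even.

Thus $\nu\cdot(\kappa^{-j/2}\circ N_{K/F})$ is trivial on $C_F$, and so has the form $z\mapsto\nu_0(z/\bar z)$ with $\nu_0$ automorphic. Its $n$-th power is $\nu^n$. Comparing central characters gives the result.
\end{proof}

\subsection{Rigidity at Wang's classes}

\begin{proposition}\label{rigwang}
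Let $\Gb$ be absolutely simple and $\theta\in\Theta(\Gb)$. There is a cuspidal representation with multiplier $\theta$ which is rigid at every $\gamma\in\Gb(F)\cap\Gb(\A)'$.
\end{proposition}

\begin{proof}
By Lemmas \ref{wang} and \ref{exist} we may assume that $\Gb$ is of type $A_{n-1}$ with $8\mid n$.

Suppose first that $\Gb=PGL_1(B)$, and extend $\theta$ to $\xi$ as in \ref{inner}. Choose a cyclic $L/F$ of degree $n$, of local degree $n$ (resp.\ $2$) at the finite (resp.\ real) places where $B$ ramifies. By (A) there is a $\lambda$ in general position such that $I(\lambda)$ has central character $\xi^{-n}$, and such that no component above these places is fixed by a non trivial element of its decomposition group. At these places $I(\lambda)$ is supercuspidal, or is induced from discrete series of $GL_2(\mathbb R)$. So $\pi=\JL^{-1}(I(\lambda))$ exists, and $\Pi=\pi\otimes\xi$ is cuspidal with multiplier $\theta$.

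If $\xi'$ extends another multiplier of $\Pi$ and $\mu=\xi/\xi'$, then $\pi\otimes\mu$ is discrete. By Lemma \ref{mono}, comparing central characters, $\mu^n=\nu^n$ with $\nu$ automorphic. The reduced norm $x\in F^\times$ of a lift of $\gamma$ is the $n$-th power of an id\`ele. Hence $\mu(x)=\nu(x)=1$.

Suppose now that $\Gb=U_{ad}$. Since $\Ker^1(F,U_1)=1$, the group $\Delta(U\to\Gb)$ is trivial. So $\gamma$ lifts to $U(F)$, and the determinant $x$ of a lift is an $n$-th power in $U_1(\A)$. On $U(F)$ we can write $\theta=\xi\circ\det$, with $\xi$ a character of $U_1(\A)$. Take $\pi$ as in Lemma \ref{unit} with $\omega=\xi^{-n}$. Then $\sigma=\pi\otimes\xi$ has a cuspidal $\theta$-realization. By Proposition \ref{res} it appears in a cuspidal $\Pi$ with multiplier $\theta$.

Let $\theta'$ be another multiplier of $\Pi$, equal to $\xi'\circ\det$ on $U(F)$. By the same proposition, $\pi'=\sigma^g\otimes\xi'^{-1}$ is discrete for some $g\in\Gb(\A)$. Lemma \ref{unit} applies with $\mu=\xi/\xi'$ and gives $\mu^n=\nu_0^n$. Hence $\mu(x)=\nu_0(x)=1$.
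\end{proof}

\section{Main results}\label{main}

The field $F$ is again arbitrary.

\subsection{Proof of Theorem \ref{goal}}
If $\Delta(f)=1$ then $\Gamma=\NN H(F)$, and Proposition \ref{res} with $\theta=1$ gives (ii) and (iii). Assume now that $\Delta(f)$ contains $\delta\ne1$, and let $\bar\delta$ be its image in $\Delta(f_0)$. Call a representation of $H(\A)$ \emph{obstructed} if it is trivial on $\NN$ and appears in the restriction of no discrete representation of $G(\A)$.

\begin{lemma}\label{central}
If $\bar\delta=1$, there is an obstructed cuspidal representation.
\end{lemma}

\begin{proof}
The class $\delta$ is represented by some $c\in\Gamma\cap Z^H(\A)$. Choose $\theta\in\Theta(G)$ trivial on $f(H(F))$ with $\theta(f(c))\ne1$. Lemma \ref{exist} and Proposition \ref{res} give a $\sigma$ with a cuspidal $\theta$-realization. It is cuspidal and trivial on $\NN$, and $\sigma(c)\ne1$. But $f(c)\in Z^G(F)$ acts trivially in every automorphic representation of $G(\A)$.
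\end{proof}

\begin{lemma}\label{key}
Let $\gamma\in\Gb(F)$ represent $\bar\delta$. Let $\theta\in\Theta(\Gb)$ be trivial on $f_0(H(F))$, with $\theta(\gamma)\ne1$. If some $\Pi$ with multiplier $\theta$ is rigid at $\gamma$, there is an obstructed discrete representation. It is cuspidal if $\Pi$ is.
\end{lemma}

\begin{proof}
By Proposition \ref{res} for $f_0$, some constituent $\sigma$ of the restriction of $\Pi$ has a $\theta$-realization. It is discrete (resp.\ cuspidal) and trivial on $Z^H(\A)$.

Suppose $\sigma$ is not obstructed. By Proposition \ref{res} for $f$, a conjugate $\sigma^g$ is realized on $Z^H(\A)\Gamma\bs H(\A)$. Decomposing under $\Delta(f_0)$, we may assume that this group acts on the realization by a character, which is trivial on $\bar\delta$. Extend it to a character $\theta'$ of $\Gb(F)/f_0(H(F))$.

By Proposition \ref{res} for $f_0$, the representation $\sigma$ appears in some $\Pi'$ with multiplier $\theta'$. By (C2), $\Pi\simeq\Pi'\otimes\mu$ with $\mu$ trivial on $f_0(H(\A))$, a group which contains $\gamma$. So $\Pi$ has the multiplier $\theta'\mu$, whose value at $\gamma$ is $1$. This contradicts rigidity.
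\end{proof}

By Lemma \ref{central} we may assume $\bar\delta\ne1$, so that characters $\theta$ as in Lemma \ref{key} exist. If $F$ is a function field, Proposition \ref{rigff} completes the proof, including case (a).

Let $F$ be a number field. Write $\Gb=\prod R_{F_i/F}\Gb_i$ with the $\Gb_i$ absolutely simple. The multipliers of $\bigotimes\Pi_i$ are the products of multipliers of the $\Pi_i$, so rigid representations can be built factor by factor. Put $W=\Gb(F)\cap\Gb(\A)'$.

If $\bar\delta$ has a representative in $W$, then Proposition \ref{rigwang} and Lemma \ref{key} give an obstructed cuspidal representation. This settles case (c). Indeed every class has such a representative when $H$ is semisimple and simply connected, and $\Delta(f_0)=1$ when $\Ker^1(F,Z^H)=1$.

Otherwise, choose $\theta$ trivial on $f_0(H(F))W$ and non trivial on $\bar\delta$. By (C1) for $G_{sc}\to\Gb$, the countable group $\Gb(F)/W$ is closed, hence discrete, in $\Gb(\A)/\Gb(\A)'$. So $\theta$ extends to a character $\eta$ of the latter group. Lemma \ref{key} applies to $\Pi=\eta$. This completes the proof of (ii)$\Rightarrow$(i).

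In cases (b) and (d) we choose a representative $\gamma=(\gamma_i)$ of $\bar\delta$, taken as in Lemma \ref{split} in case (b). Each $\Gb_i$ then has a cuspidal representation $\Pi_i$ rigid at $\gamma_i$. If $\Gb_i$ is anisotropic, take the trivial one. If $\Gb_i$ is of inner type $A$, use Proposition \ref{riginner}. In the remaining cases $\gamma_i\in\Gb_i(F_i)'$, and any cuspidal representation will do. Lemma \ref{key} applied to $\eta\otimes\bigotimes\Pi_i$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{crit}}\label{example}
The criterion is Proposition \ref{res} for $\theta=1$, combined with (C2). The following example shows that the conjugation is needed. In particular the sufficient condition of \cite[Thm.~5.2.2]{LS} is not necessary.

Let $F=\Q$ and $L=\Q(\sqrt{13},\sqrt{17})$. Define a character of $\A^\times$ by the product of Hilbert symbols
$$\eta(a)=\prod_{v\ \mathrm{split\ in}\ \Q(\sqrt{13})}(17,a_v)_v .$$
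By \cite[Exercise 5]{CF}, local squares are local norms from $L$, while for $a\in\Q^\times$ the square $a^2$ is a global norm exactly when $\eta(a)=1$. Note that $\eta(5)=-1$.

Let $K=\Q(\sqrt{15})$, with quadratic character $\epsilon$. Let $G$ be the multiplicative group of the quaternion algebra ramified at $3$ and $5$, and put
$$H=\{(g,y,z)\in G\times R_{K/\Q}\Gm\times R_{L/\Q}\Gm\ \vert\ \Nrd\,g=N_{K/\Q}\,y,\ \ (\Nrd\,g)^2=N_{L/\Q}\,z\}.$$
Let $f$ be the first projection. Then $f(H(\Q_v))$ is the kernel of $\epsilon_v\circ\Nrd$, the group $H^+$ is the kernel of $\epsilon\circ\Nrd$, and $\eta\circ\Nrd$ is automorphic on $H$.

The field $\Q(\sqrt{15},\sqrt{17})$ has local degree $4$ at $3$ and at $5$. By Tate's theorem, an embedding of its Galois group in $PGL_2(\mathbb C)$ lifts to a monomial representation, which is irreducible at $3$ and $5$. This gives a cuspidal representation $\pi$ of $G(\A)$ invariant under $\epsilon$ and under $(17,\cdot)$. It is therefore invariant under $\eta$ as well.

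On the unique automorphic realization of $\pi$, let $A$ be multiplication by $\epsilon\circ\Nrd$, and let $A'$ intertwine $\pi$ and $\pi\otimes\eta$. The local operators attached to $\epsilon_v$ and $(17,\cdot)_v$ commute for $v\ne3,5$ and anticommute for $v=3,5$ \cite[Lemmas 2.6 and 7.1]{LL}. As $3$ splits in $\Q(\sqrt{13})$ and $5$ does not, we have $AA'=-A'A$.

The restriction of $\pi$ to $H(\A)$ is multiplicity free, since the local indices are at most $2$. We claim that a constituent realized on $\Gamma\bs H(\A)$ is fixed by $A$. Let $V$ be attached to it as in the proof of Proposition \ref{res}. By (C2), each summand of $\Ind_{H^+}^{G(\A)}V$ is some $\pi\otimes\mu$ with $\mu_v\in\{1,\epsilon_v\}$, so it is isomorphic to $\pi$. By multiplicity one the induced representation is $\pi$ itself. Hence $V$ consists of the functions in $\pi$ supported on $H^+$, which proves the claim.

Let $\sigma_0$ be such a constituent; it exists by Proposition \ref{res}. Then $\sigma=\sigma_0\otimes\eta$ is cuspidal. It is isomorphic to the constituent $A'\sigma_0$ of $\pi$, on which $A=-1$. So $\sigma$ appears in the restriction of $\pi$, but has no realization on $\Gamma\bs H(\A)$. \qed

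\subsection{Miscellaneous remarks}\label{misc}
Assertion (iii) fails for $SL(8)\to PGL(8)$ over $\Q(\sqrt7)$, where $16$ is an eighth power in every completion but not globally.

It also fails over $\Q$ for $SU(8)\to PU(8)$, formed with $\Q(\sqrt{-17})$. Indeed the Galois group acts on the center through all of $(\mathbb Z/8)^\times$, and this action cuts out $\Q(\sqrt2,\sqrt{17})$, whose decomposition groups are all cyclic. Wang's class in $H^1((\mathbb Z/8)^\times,\mathbb Z/8)$ is non zero and vanishes on cyclic subgroups. Since $SU(8)$ satisfies the Hasse principle, Lemma \ref{coh} gives $\Delta(f)\ne1$.

Surjectivity of $H(\A)\to G(\A)$ does not help. With $L$ as in \ref{example}, let $G=GL(n)$ and let $H$ be the group of pairs $(g,z)$ with $(\det g)^2=N_{L/\Q}\,z$. The map on ad\`elic points is onto and $\Delta(f)$ has order $2$, so (iii) fails by case (d).

To prove (iii)$\Rightarrow$(i) for all groups over number fields, it would suffice to extend Proposition \ref{riginner} to the other isotropic simple groups. We do not know how to do this. The corresponding statement about functions does hold in all cases. By Lemma \ref{exist} and Proposition \ref{res}, every character of $\Delta(f)$ occurs in the cusp forms on $\NN H(F)\bs H(\A)$. So, whenever $\Delta(f)\ne1$, some of these cusp forms are not restrictions of automorphic forms on $G(\A)$.

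\end{document}
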